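# A short proof of freeness for torsion-free complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forest proved that the cells of a torsion-free complex form a strict $\omega$-category which is freely generated by the atoms. We give a short and self-contained proof of this theorem. A counting argument replaces the gluing theorem, and one uniqueness statement about composites of whiskered generators replaces the syntactic analysis of free extensions. The proof also works under a strictly weaker torsion-freeness axiom.

## Introduction

**Pasting diagrams.** Two $2$-cells $\alpha\colon a\Rightarrow a'$ and $\beta\colon b\Rightarrow b'$ placed side by side can be applied in either order, with the same result:
$$(\alpha *_0 b)*_1(a' *_0\beta)=(a*_0\beta)*_1(\alpha *_0 b').$$
So this composite is specified by its source and by the set $\{\alpha,\beta\}$. A formalism of pasting diagrams gives conditions under which sets of generators specify composites in every dimension. Its correctness is expressed by a freeness theorem.

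Forest [5] found that this theorem fails for Street's parity complexes [13] and Johnson's pasting schemes [8]. He introduced *torsion-free complexes*, which include corrected versions of both, as well as Steiner's complexes with loop-free unital bases [11]. His main result [5, §§2.2 and 2.4] is the following.

> **Theorem.** *The cells of a torsion-free complex form a strict $\omega$-category, which is freely generated by the atoms.*

**The existing proof.** To our knowledge, the only proof so far is Forest's [5, 6]. It has two parts.

The first part shows that composites of cells are cells. It develops a calculus of movements of sets, and then proves a gluing theorem by a simultaneous induction on three statements and their duals [5, Appendix A].

The second part builds a syntactic model of free extensions out of precategories, contexts, context classes and categorical actions. It then shows that decompositions of a cell are unique up to the relations of this model. This takes a mutual induction on contexts and a study of linear extensions [5, Appendix B, with further details in 6].

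**The present proof.** For the first part, we allow multiplicities in cells, as Steiner does, so that composition becomes addition. When the top generators of a cell are applied in order, each multiplicity in the dimension below first rises and then falls. This observation shows both that cells decompose and that no multiplicity exceeds one.

For the second part, we check the universal property directly, without constructing any free category. We show that a $*_k$-composite of whiskered generators depends only on its $k$-source and on the generators used. The generators may have any dimension greater than $k$. Because of this, a single whiskered generator at level $k$ is itself such a composite at level $k-1$, and the statement follows by induction on $k$.

**Outline and results.** Section 1 contains the definitions. In Section 2, we show that cells form an $\omega$-category (Theorem 2.3). In Section 3, we show that it is free (Theorem 3.4 and Corollary 3.5), and we note that the last axiom can be weakened. The proofs rely on no result from the literature.

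**Related works.** The tables of Section 2 are Steiner's [11, §2], and the way we slice them is a case of [11, Proposition 5.1], which descends from Street's excision of extremals [13]. The agreement of tables with cells is also known. Forest proved it for loop-free bases [5, §3.4], and Campbell [2, §2] observed that the argument needs only the weaker acyclicity used here. We obtain the slicing, fork-freeness and movement properties together from one count.

In Section 3, the decomposition of cells into whiskered generators is classical [9, 10, 11]. Proving freeness by showing that cells lift uniquely to a category generated by lifts of the atoms is Steiner's strategy [11, §§5–6]. His loop-freeness hypothesis, however, fails for some torsion-free complexes [5, §3.5]. The roles of the last two axioms are those found by Forest: one produces whiskers, and the other separates two generators so that they can be exchanged. Moving a letter to the front of a word is a standard argument for partially commutative monoids [4]. Our contribution is the induction of Proposition 3.3, which combines these ideas without any syntactic model.

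Hadzihasanovic and Kessler [7] prove a freeness theorem for a different class of shapes, under a frame-acyclicity condition. Campion [3] studies the $(\infty,n)$-categorical version of the problem, taking Forest's theorem as an input.

**Notations.** The letter $\epsilon$ ranges over $\{-,+\}$. We write $\mathbb N A$ and $\mathbb Z A$ for the free commutative monoid and the free abelian group on a set $A$.

## 1 Torsion-free complexes

In this section, we fix our conventions for strict categories (Section 1.1), and recall from [5, §1] the cells of a hypergraph (Section 1.2) and the axioms (Section 1.3).

### 1.1 Strict categories

All higher categories are strict. We identify a cell with its iterated identities, so that a $k$-cell is also an $l$-cell for $l\ge k$. The $k$-source and $k$-target of $x$ are $\partial_k^-x$ and $\partial_k^+x$, and $x*_ky$ is defined when $\partial_k^+x=\partial_k^-y$. The $n$-cells of $C$ form an $n$-category $C_{\le n}$.

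For $j<k$, the exchange law states that
$$(x*_kx')*_j(y*_ky')=(x*_jy)*_k(x'*_jy')$$
whenever the left side is defined. Together with the unit laws, it gives
$$(x*_j\partial_k^-y)*_k(\partial_k^+x*_jy)\;=\;x*_jy\;=\;(\partial_k^-x*_jy)*_k(x*_j\partial_k^+y).\tag{1}$$

### 1.2 Hypergraphs and their cells

**Hypergraphs.** An *$\omega$-hypergraph* is a graded set $P=\bigsqcup_kP_k$ of *generators*, with finite subsets $u^-,u^+\subseteq P_k$ given for each $u\in P_{k+1}$. For $M\subseteq P_{k+1}$, put
$$M^\epsilon=\bigcup_{u\in M}u^\epsilon,\qquad M^\mp=M^-\setminus M^+,\qquad M^\pm=M^+\setminus M^-.$$
The set $M$ is *fork-free* if $u^\epsilon\cap v^\epsilon=\emptyset$ for all distinct $u,v\in M$ and both signs. A subset of $P_0$ is fork-free if it is a singleton. For $U,V\subseteq P_k$, the set $M$ *moves* $U$ to $V$ if
$$U=(V\cup M^-)\setminus M^+\quad\text{and}\quad V=(U\cup M^+)\setminus M^-.$$
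In that case, $M^\mp\subseteq U$ and $U\cap M^+=\emptyset$.

**Cells.** A *cell* is a family $X=(X_{i,\epsilon})$ of finite fork-free sets $X_{i,\epsilon}\subseteq P_i$, empty for large $i$, such that each $X_{i+1,\epsilon}$ moves $X_{i,-}$ to $X_{i,+}$. It is a *$k$-cell* if its entries are empty for $i>k$. Then $X_{k,-}=X_{k,+}$, and we call this set the *top* $X_k$. These are the tuples of [5], padded with empty sets in keeping with our convention on identities. We write $\mathrm{Cell}(P)$ for the set of cells.

The $k$-cell $\partial_k^\epsilon X$ has top $X_{k,\epsilon}$ and agrees with $X$ below dimension $k$. When $\partial_k^+X=\partial_k^-Y$, the family $Z=X*_kY$ is given by
$$Z_{i,-}=X_{i,-},\quad Z_{i,+}=Y_{i,+}\quad(i\le k),\qquad\qquad Z_{i,\epsilon}=X_{i,\epsilon}\cup Y_{i,\epsilon}\quad(i>k).\tag{2}$$

**Atoms.** The *atom* $\langle g\rangle$ of $g\in P_m$ has entries $\{g\}$ in dimension $m$ and empty entries above. For $i<m$, its entries are
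$$\langle g\rangle_{i,-}=(\langle g\rangle_{i+1,-})^\mp,\qquad\langle g\rangle_{i,+}=(\langle g\rangle_{i+1,+})^\pm.$$

### 1.3 The axioms

Let $k>0$ and $U\subseteq P_k$. The relation $\triangleleft_U$ is the transitive closure of the relation $u^+\cap v^-\ne\emptyset$ on $U$. We read $u\triangleleft_Uv$ as "$u$ precedes $v$". For $A,B\subseteq U$, we write $A\triangleleft_UB$ if some element of $A$ precedes some element of $B$. The set $A$ is a *segment* of $U$ if $a\triangleleft_Uu\triangleleft_Ua'$ with $a,a'\in A$ implies $u\in A$.

A *torsion-free complex* satisfies the following axioms.

- **(T0)** For every generator $u$ of positive dimension, $u^-$ and $u^+$ are non-empty.
- **(T1)** For $k>0$, the relation $\triangleleft_{P_k}$ is irreflexive.
- **(T2)** Every atom is a cell.
- **(T3)** If $0<k<\dim g$ and $S$ is a $k$-cell with $\langle g\rangle_{k,-}\subseteq S_k$, then $\langle g\rangle_{k,-}$ is a segment of $S_k$.
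- **(T4)** Let $0<k<\min(\dim u,\dim v)$ and let $S$ be a $k$-cell. If $A=\langle u\rangle_{k,+}$ and $B=\langle v\rangle_{k,-}$ are disjoint subsets of $S_k$, then $A\triangleleft_{S_k}B$ and $B\triangleleft_{S_k}A$ do not both hold.

In [5], Axiom (T3) has a further clause about $\langle g\rangle_{k,+}$, which we will not need. From now on, $P$ is an $\omega$-hypergraph satisfying the axioms above. For $u\in P_{k+1}$, Axiom (T1) gives $u^-\cap u^+=\emptyset$, so that $\langle u\rangle_{k,\epsilon}=u^\epsilon$.

## 2 The $\omega$-category of cells

In this section, we embed the cells in an $\omega$-category of tables (Section 2.1), and then show that every table is a cell (Section 2.2). Only (T0), (T1) and (T2) are used.

### 2.1 Tables

**Chains.** A *chain* is an element of some $\mathbb NP_k$. We identify a finite subset of $P_k$ with the sum of its elements. Thus a chain *is a set* when its coefficients are at most $1$. Let $d^\epsilon\colon\mathbb ZP_{k+1}\to\mathbb ZP_k$ be the linear map with $d^\epsilon u=u^\epsilon$, and let $d=d^+-d^-$. Fork-freeness and movement then combine into one condition:

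**Lemma 2.1.** *For $U,V\in\mathbb NP_k$ and $M\in\mathbb NP_{k+1}$, the following are equivalent:*

(i) *$U$, $V$ and $M$ are sets, and $M$ is fork-free and moves $U$ to $V$;*

(ii) *$U+d^+M=V+d^-M$, and this chain is a set.*

*Proof.* Under (ii), the chains $U$, $V$ and $d^\epsilon M$ are sets, and so is $M$ by (T0). We may therefore assume that $U,V,M$ are sets. The set $M$ is fork-free exactly when both chains $d^\epsilon M$ are sets, and then $d^\epsilon M=M^\epsilon$. Finally, the two equations defining movement say exactly that $U\cap M^+=V\cap M^-=\emptyset$ and $U\cup M^+=V\cup M^-$. ∎

**Tables.** A *table* is a family of chains $X_{i,\epsilon}\in\mathbb NP_i$, zero for large $i$, such that $X_{0,-}$ and $X_{0,+}$ are single generators and
$$dX_{i+1,\epsilon}=X_{i,+}-X_{i,-}.$$
By Lemma 2.1, *the cells are the tables for which all the chains $X_{i,-}+d^+X_{i+1,\epsilon}$ are sets.*

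We define $k$-tables, tops, sources, targets and composites as for cells, with $+$ instead of $\cup$ in (2). Entrywise, $X*_kY$ equals $X+Y-\partial_k^+X$, so it satisfies the linear equations above and is a table. The axioms of $\omega$-categories hold entry by entry, because addition is associative, commutative and unital. Hence the tables form an $\omega$-category.

We record two consequences of the definition.

**(A)** *A $(k+1)$-table is determined by its top and its $k$-source*, since $X_{k,+}=X_{k,-}+dX_{k+1}$.

**(B)** *Let $\dim g>k$. If we change the top of a $k$-table by adding or subtracting $\langle g\rangle_{k,+}-\langle g\rangle_{k,-}$, and no coefficient becomes negative, then the result is a $k$-table.* Indeed, $\langle g\rangle$ is a table by (T2). So this difference lies in the kernel of $d$ if $k>0$, and its coefficients sum to $0$ if $k=0$.

### 2.2 Slicing

A list $u_1,\dots,u_m$ in $P_{k+1}$, possibly with repetitions, is *sorted* if $u_i^+\cap u_j^-\ne\emptyset$ implies $i<j$. By (T1), every chain in $\mathbb NP_{k+1}$ is the sum of a sorted list.

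**Proposition 2.2.**

(a) *Let $X$ be a $(k+1)$-table whose top is the sum of a sorted list $u_1,\dots,u_m$. There are $(k+1)$-tables $X^j$ with top $u_j$ such that*
$$X=\partial_k^-X*_kX^1*_k\dots*_kX^m.$$

(b) *Every table is a cell.*

*Proof.* (a) Put $c_j=X_{k,-}+d(u_1+\dots+u_j)$, so that $c_0=X_{k,-}$ and $c_m=X_{k,+}$. Fix $a\in P_k$, and let $t$ be the last index with $a\in u_t^+$, or $t=0$ if there is none. As the list is sorted, $a\in u_j^-$ implies $j>t$. Therefore:

> $(*)$ The coefficient of $a$ in $c_j$ is non-decreasing for $j\le t$ and non-increasing for $j\ge t$. Its value at $j=t$ is the coefficient of $a$ in $X_{k,-}+d^+X_{k+1}$.

Since $c_0$ and $c_m$ have non-negative coefficients, so does every $c_j$. By repeated use of (B), replacing the top of $\partial_k^-X$ with $c_j$ gives a $k$-table $S^j$. Since $c_j-c_{j-1}=du_j$, there is a $(k+1)$-table $X^j$ with $k$-source $S^{j-1}$, $k$-target $S^j$ and top $u_j$. The displayed composite equals $X$ by (A).

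(b) The $0$-tables are cells. Suppose that all $k$-tables are cells, and let $X$ be a $(k+1)$-table. Then $\partial_k^-X$ and $\partial_k^+X$ are cells, so it remains to show that $X_{k,-}+d^+X_{k+1}$ is a set. Each $c_j$ above is the top of a $k$-table, hence a set, and we conclude by $(*)$. ∎

The first half of the theorem follows:

**Theorem 2.3.** *$\mathrm{Cell}(P)$ is an $\omega$-category, and the unions in (2) are disjoint.*

*Proof.* The composite of two cells, computed as tables, is a cell by Proposition 2.2(b). Its entries are thus sets, so the sums defining them are disjoint unions. Hence $\mathrm{Cell}(P)$, with its operations, is the $\omega$-category of tables. ∎

Grouping the slices gives the two decompositions that we will use with (T4) and (T3):

**Lemma 2.4.** *Let $S$ be a $k$-cell with $k>0$, and let $A\subseteq S_k$.*

(a) *If $B\subseteq S_k$ is disjoint from $A$ and $B\triangleleft_{S_k}A$ fails, then $S=S'*_{k-1}S''$ for $k$-cells $S',S''$ with $A\subseteq S'_k$ and $B\subseteq S''_k$.*

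(b) *If $A$ is a segment of $S_k$, then $S=L*_{k-1}M*_{k-1}R$ for $k$-cells $L,M,R$ with $M_k=A$.*

*Proof.* Let $I$ consist of the elements of $S_k$ that belong to $A$ or precede an element of $A$. No element of $S_k\setminus I$ precedes an element of $I$. So a sorted list of $I$, followed by a sorted list of $S_k\setminus I$, is sorted. Apply Proposition 2.2(a) and compose the slices in each block, an empty block giving an identity. This proves (a), since $B\cap I=\emptyset$.

If $A$ is a segment, no element of $A$ precedes an element of $I\setminus A$. The same argument with the three blocks $I\setminus A$, $A$ and $S_k\setminus I$ proves (b). ∎

## 3 The freeness property

In this section, we write $C=\mathrm{Cell}(P)$. We first state the universal property to be checked (Section 3.1). We then show that every cell is presented by a path of whiskered generators (Section 3.2), and that the choice of path does not matter (Section 3.3). Freeness follows (Section 3.4). We end with a remark on (T4) (Section 3.5).

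### 3.1 The universal property

Freeness is meant in the sense of polygraphs [1, 12]: for each $n$, the $(n+1)$-category $C_{\le n+1}$ is the free extension of $C_{\le n}$ by the atoms of dimension $n+1$. To spell this out, fix $n\in\mathbb N$, an $(n+1)$-category $E$, an $n$-functor $F\colon C_{\le n}\to E_{\le n}$, and cells $f(g)$ of $E$ for $g\in P_{n+1}$, such that
$$\partial_n^\epsilon f(g)=F(\partial_n^\epsilon\langle g\rangle).$$
We must show that $F$ extends uniquely to an $(n+1)$-functor $C_{\le n+1}\to E$ sending each such $\langle g\rangle$ to $f(g)$.

We will construct the graph of this extension inside the $(n+1)$-category
$$D=\{(X,y)\in C_{\le n+1}\times E\;\mid\;\partial_n^\epsilon y=F(\partial_n^\epsilon X)\text{ for both signs}\},$$
whose operations are componentwise. Let $\pi\colon D\to C_{\le n+1}$ be the projection, and write $x_{i,\epsilon}$ for $\pi(x)_{i,\epsilon}$.

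The $n$-cells of $D$ are the pairs $(X,F(X))$, and we identify them with the $n$-cells $X$ of $C$. Thus $\partial_k^\epsilon x=\partial_k^\epsilon\pi(x)$ for $k\le n$, and cells of $D$ are composable whenever their projections are.

Until Theorem 3.4, we take $k\le n$ and consider only generators of dimension at most $n+1$. We put $\hat g=(\langle g\rangle,f(g))$ if $\dim g=n+1$, and $\hat g=\langle g\rangle$ otherwise. In both cases, $\hat g\in D$ and $\pi(\hat g)=\langle g\rangle$.

### 3.2 Steps and paths

**Definitions.** For $k<\dim g$, the *$k$-steps with label $g$* are the following cells of $D$.

- The only $0$-step with label $g$ is $\hat g$.
- For $k>0$, they are the composites $L*_{k-1}w*_{k-1}R$, where $w$ is a $(k-1)$-step with label $g$, and $L,R$ are $k$-cells.

By induction on $k$, a $k$-step $x$ with label $g$ satisfies
$$x_{i,\epsilon}=\langle g\rangle_{i,\epsilon}\quad(i>k),\qquad\qquad x_{k,\epsilon}=\langle g\rangle_{k,\epsilon}+c,\tag{3}$$
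where $c=L_k+R_k$, or $c=0$ if $k=0$. As $c$ does not depend on $\epsilon$, the $k$-source and $k$-target of a $k$-step with a given label determine each other.

A *$k$-path* from a $k$-cell $S$ is a list $x_1,\dots,x_m$ of labelled $k$-steps, with $m\ge0$, whose *composite*
$$z=S*_kx_1*_k\dots*_kx_m$$
is defined. If the labels are $u_1,\dots,u_m$, then
$$\partial_k^-z=S\qquad\text{and}\qquad z_{k+1,\epsilon}=\sum_i\langle u_i\rangle_{k+1,\epsilon}.\tag{4}$$

**Closure properties.** The first lemma is a formal consequence of the exchange law.

**Lemma 3.1.**

(a) *Let $x$ be a $k$-step, $Z$ a $k$-cell and $j<k$. When defined, $Z*_jx$ and $x*_jZ$ are $k$-steps with the same label as $x$.*

(b) *The composites of $n$-paths form the smallest sub-$(n+1)$-category $\Gamma$ of $D$ containing the $n$-cells and the cells $\hat g$.*

*Proof.* (a) We treat $Z*_jx$, the other side being symmetric. Write $x=L*_{k-1}w*_{k-1}R$. If $j=k-1$, replace $L$ with $Z*_{k-1}L$. Otherwise, putting $Z'=\partial_{k-1}^+Z$, the exchange law gives
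$$Z*_jx=(Z*_jL)*_{k-1}(Z'*_jw)*_{k-1}(Z'*_jR),$$
and the middle factor is a $(k-1)$-step by induction on $k$.

(b) The set $\Gamma$ contains the $n$-cells, as composites of empty paths, so it is closed under sources and targets. It contains $\hat g$ for $g\in P_{n+1}$, by taking identities for all the cells $L,R$. It is closed under $*_n$ by concatenation.

Let $j<n$. Composing with an $n$-cell along $*_j$, on either side, distributes over $*_n$, so it preserves $\Gamma$ by (a). By (1) with $k=n$, the set $\Gamma$ is then closed under $*_j$. Minimality holds because steps are composites of $n$-cells and cells $\hat g$. ∎

**Existence.** The next lemma is the only place where (T3) is used.

**Lemma 3.2.**

(a) *Let $k<\dim g$ and let $S$ be a $k$-cell with $\langle g\rangle_{k,\epsilon}\subseteq S_k$. There is a $k$-step $x$ with label $g$ and $\partial_k^\epsilon x=S$.*

(b) *For every $(k+1)$-cell $X$ of $C$, there is a $k$-path whose labels enumerate $X_{k+1}$ and whose composite $z$ satisfies $\pi(z)=X$. If $k<n$, then $z=X$.*

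*Proof.* (a) First let $\epsilon=-$, and argue by induction on $k$. For $k=0$, the sets $S_0$ and $\langle g\rangle_{0,-}$ are singletons, so $x=\hat g$ works.

For $k>0$, Axiom (T3) and Lemma 2.4(b) give $S=L*_{k-1}M*_{k-1}R$ with $M_k=\langle g\rangle_{k,-}$. Since $M$ is a cell,
$$\langle g\rangle_{k-1,-}=(M_k)^\mp\subseteq M_{k-1,-}.$$
So there is a $(k-1)$-step $w$ with label $g$ and $\partial_{k-1}^-w=\partial_{k-1}^-M$. By (3), the $k$-cell $\partial_k^-w$ has top $M_k$, so it equals $M$ by (A). Take $x=L*_{k-1}w*_{k-1}R$.

Now let $\epsilon=+$. By (B) and Proposition 2.2(b), replacing the top of $S$ with $S_k-\langle g\rangle_{k,+}+\langle g\rangle_{k,-}$ gives a $k$-cell. By the first case, this cell is the $k$-source of a $k$-step with label $g$. The $k$-target of this step is $S$ by (3).

(b) Slice $X$ as in Proposition 2.2(a). The top $\{u_j\}$ of $X^j$ moves $X^j_{k,-}$ to $X^j_{k,+}$, so $\langle u_j\rangle_{k,-}\subseteq X^j_{k,-}$. By (a), there is a $k$-step $x_j$ with label $u_j$ and $k$-source $\partial_k^-X^j$. By (3) and (A), we have $\pi(x_j)=X^j$. So the $x_j$ form a path from $\partial_k^-X$ with $\pi(z)=X$. If $k<n$, then $z$ is a composite of $n$-cells, so $z=\pi(z)$. ∎

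### 3.3 Uniqueness of composites

We come to the main statement. Its proof contains the only use of (T4).

**Proposition 3.3.** *Two $k$-paths from the same $k$-cell, whose lists of labels agree up to order, have the same composite.*

*Proof.* We argue by induction on $k$, and begin with two claims.

*Claim 1: a $k$-step is determined by its label and its $k$-source, hence also by its label and its $k$-target.*

This is clear for $k=0$. For $k>0$, let $x=L*_{k-1}w*_{k-1}R$ have label $g$ and $k$-source $S$. By Lemma 3.2(b), $L$ and $R$ are composites of $(k-1)$-paths whose labels enumerate $L_k$ and $R_k$. So $x$ is the composite of a $(k-1)$-path from $\partial_{k-1}^-S$ whose labels are $g$ and the elements of
$$L_k+R_k=S_k-\langle g\rangle_{k,-}.$$
These data depend only on $g$ and $S$. By the proposition for $k-1$, so does $x$.

*Claim 2: let $x,y$ be $k$-steps with labels $u,v$, such that $x*_ky$ is defined and $\langle u\rangle_{k,+}\cap\langle v\rangle_{k,-}=\emptyset$. Then $x*_ky=\tilde y*_k\tilde x$ for some $k$-steps $\tilde y,\tilde x$ with labels $v,u$.*

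Let $S=\partial_k^+x=\partial_k^-y$. By (3), $A=\langle u\rangle_{k,+}$ and $B=\langle v\rangle_{k,-}$ are disjoint subsets of $S_k$. This forces $k>0$, since in dimension $0$ all three sets are singletons. By (T4), one of $B\triangleleft_{S_k}A$ and $A\triangleleft_{S_k}B$ fails.

Suppose that the first one fails. Lemma 2.4(a) gives $S=S'*_{k-1}S''$ with $A\subseteq S'_k$ and $B\subseteq S''_k$. Lemma 3.2(a) gives $k$-steps $x',y'$ with labels $u,v$ such that $\partial_k^+x'=S'$ and $\partial_k^-y'=S''$. Then $x'*_{k-1}y'$ is defined, and (1) reads
$$(x'*_{k-1}S'')*_k(S'*_{k-1}y')=(\partial_k^-x'*_{k-1}y')*_k(x'*_{k-1}\partial_k^+y').$$
By Lemma 3.1(a), the four factors are $k$-steps, with labels $u,v,v,u$. The first has $k$-target $S$ and the second has $k$-source $S$, so they are $x$ and $y$ by Claim 1. This is the required equation.

If instead $A\triangleleft_{S_k}B$ fails, Lemma 2.4(a) gives $S=S''*_{k-1}S'$ with the same inclusions. The argument is unchanged, with the two operands of each $*_{k-1}$ swapped.

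*Conclusion.* Let $x_1,\dots,x_m$ and $y_1,\dots,y_m$ be $k$-paths from $S$ with the same labels up to order. We use induction on $m$, the case $m=0$ being trivial. Let $z$ be the composite of the first path, let $u_1,\dots,u_m$ be its labels, and let $v$ be the label of $y_1$. By (3), (4) and the definition of atoms,
$$\langle v\rangle_{k,-}\subseteq S_k\qquad\text{and}\qquad\langle u_i\rangle_{k,+}\subseteq(\langle u_i\rangle_{k+1,+})^+\subseteq(z_{k+1,+})^+.$$
Since $\pi(z)$ is a cell, $z_{k+1,+}$ moves $S_k$ to $z_{k,+}$, so $S_k$ is disjoint from $(z_{k+1,+})^+$. Hence $\langle u_i\rangle_{k,+}\cap\langle v\rangle_{k,-}=\emptyset$ for all $i$.

By repeated use of Claim 2, we can therefore bring the label $v$ to the front of the first path without changing its composite. The two paths now have the same first step, by Claim 1. Their remaining steps form paths from $\partial_k^+y_1$, which have the same composite by induction on $m$. ∎

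### 3.4 Freeness of the $\omega$-category of cells

We can now verify the universal property.

**Theorem 3.4.** *For every $n\in\mathbb N$, the $(n+1)$-category $\mathrm{Cell}(P)_{\le n+1}$ is the free extension of $\mathrm{Cell}(P)_{\le n}$ by the atoms $\langle g\rangle$ for $g\in P_{n+1}$.*

*Proof.* Take $E,F,f$ as in Section 3.1, and $\Gamma$ as in Lemma 3.1(b). The functor $\pi\colon\Gamma\to C_{\le n+1}$ is surjective by Lemma 3.2(b).

The labels of an $n$-path all have dimension $n+1$. So, by (4), an $n$-path with composite $z$ starts from $\partial_n^-\pi(z)$, and its labels sum to the top of $\pi(z)$. By Proposition 3.3, $\pi(z)$ determines $z$.

Thus $\pi\colon\Gamma\to C_{\le n+1}$ is an isomorphism, and $\Gamma$ is the graph of an $(n+1)$-functor $C_{\le n+1}\to E$. This functor extends $F$ and sends $\langle g\rangle$ to $f(g)$, because $\Gamma$ contains the $n$-cells and the cells $\hat g$. The graph of any other such functor contains $\Gamma$ by Lemma 3.1(b), so the two functors are equal. ∎

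In terms of polygraphs, this reads as follows, where $Q^*$ is the free $\omega$-category on $Q$.

**Corollary 3.5.** *There is a unique pair consisting of an $\omega$-polygraph $Q$, with $Q_n=P_n$ for all $n$, and an $\omega$-functor $\phi\colon Q^*\to\mathrm{Cell}(P)$, with $\phi(g)=\langle g\rangle$ for all $g\in P$. The functor $\phi$ is an isomorphism.*

*Proof.* In dimension $0$, the map $g\mapsto\langle g\rangle$ is a bijection onto the $0$-cells. Suppose that $Q$ and $\phi$ are determined up to dimension $n$, and that $\phi$ is invertible there. The source and target of $g\in P_{n+1}$ must be the parallel cells $\phi^{-1}(\partial_n^\epsilon\langle g\rangle)$. With this choice, $\phi$ extends uniquely to dimension $n+1$ with $\phi(g)=\langle g\rangle$, and the extension is invertible by Theorem 3.4. Taking the union over $n$ gives the result. ∎

This completes the proof of Forest's theorem.

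### 3.5 A weaker torsion-freeness axiom

The proof uses only part of (T4):

**Proposition 3.6.** *Theorem 3.4 and Corollary 3.5 still hold if (T4) is assumed only when $\min(\dim u,\dim v)=k+1$.*

*Proof.* Restrict Proposition 3.3 to the $k$-paths in which at most one label has dimension greater than $k+1$, as in Steiner's standard forms [11, Proposition 4.2]. This class contains all $n$-paths and the paths built in Claim 1. It is stable under reordering labels and deleting the first step. Claim 2 is applied only to consecutive steps of such a path, and one of their two labels has dimension $k+1$. ∎

**Example 3.7.** A variant of Forest's counter-example [5, §1.4] shows that this hypothesis is strictly weaker. Take $0$-generators $p,q,r$, and $1$-generators $a_0,a_1,a_2\colon p\to q$ and $b_0,b_1,b_2\colon q\to r$. For $i=1,2$, take $2$- and $3$-generators
$$\alpha_i,\alpha_i'\colon a_{i-1}\Rightarrow a_i,\qquad\beta_i,\beta_i'\colon b_{i-1}\Rightarrow b_i,\qquad A_i,A_i'\colon\alpha_i\Rrightarrow\alpha_i',\qquad B_i,B_i'\colon\beta_i\Rrightarrow\beta_i'.$$
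Finally, take $4$-generators $u,v$ with
$$u^-=\{A_1,B_2\},\quad u^+=\{A_1',B_2'\},\qquad v^-=\{A_2,B_1\},\quad v^+=\{A_2',B_1'\}.$$

Axiom (T0) is clear. In dimensions $2$, $1$ and $0$, the atom $\langle u\rangle$ has entries
$$(\{\alpha_1,\beta_2\},\{\alpha_1',\beta_2'\}),\qquad(\{a_0,b_1\},\{a_1,b_2\}),\qquad(\{p\},\{r\}).$$
So it is a cell, and so is $\langle v\rangle$ by symmetry. The other atoms are cells whose non-empty entries are singletons. Thus (T2) holds.

There are no generators with $s\triangleleft s'\triangleleft s''$. This gives (T1) and (T3). It also shows that neither set in a failure of (T4) can be a singleton, so a failure can involve only the $4$-generators. Since $\triangleleft$ is empty on $P_3$, the weaker axiom holds, and $\mathrm{Cell}(P)$ is freely generated by its atoms.

However, (T4) fails for $u,v$ and the $2$-cell from $\{a_0,b_0\}$ to $\{a_2,b_2\}$ with top $\{\alpha_1',\alpha_2,\beta_1,\beta_2'\}$, because $\alpha_1'\triangleleft\alpha_2$ and $\beta_1\triangleleft\beta_2'$.
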